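# Magnetoelastic thin films with self-contact: the Γ-limit under the Ciarlet–Nečas condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thin-film Γ-limit of the large-strain magnetoelastic energy of Davoli, Kružík, Piovano and Stefanelli when the only non-interpenetration constraint is the Ciarlet–Nečas condition. The limit films are exactly the immersions whose touching sheets can be consistently ordered. Earlier recovery sequences allowed no contact between interior points. Our theorem also corrects both magnetic terms of the previously proposed limit, allows free and partially clamped edges, and extends the exponents from $p>3$, $q>3p/(p-3)$ to $p>2$, $q\ge 2p/(p-2)$. The main geometric step shows that a $W^{2,p}$ immersion which is a uniform limit of injective maps is a strong $W^{2,p}$ limit of embeddings.

## 1. Introduction and results

### 1.1 The model

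Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain, $I=(-\frac12,\frac12)$, $\Omega=\omega\times I$ and $0<h\le1$. Write $\nabla'=(\partial_1,\partial_2)$, $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$ and $\nabla_h^2=\nabla_h\nabla_h$. Functions on $\omega$ are also regarded as functions on $\Omega$. Assume
$$p>2,\qquad q\ge\frac{2p}{p-2}.\tag{1.1}$$
Let $W:GL^+(3)\times\mathbb S^2\to[0,\infty)$ be continuous, with
$$W(F,\lambda)\ge c\big(|F|^p+(\det F)^{-q}\big)-C\qquad\text{for some }c>0.\tag{1.2}$$
Let $\gamma\subset\partial\omega$ be relatively open, possibly empty. Let $y^0,b^0\in W^{2,p}(\omega;\mathbb R^3)$, with $y^0$ injective on $\bar\gamma$.

A deformation $y\in W^{2,p}(\Omega;\mathbb R^3)$ is *admissible* if:

- $\det\nabla y>0$ a.e. and $1/\det\nabla y\in L^q$, as finite energy requires;
- the Ciarlet–Nečas condition $\int_\Omega\det\nabla y\le|y(\Omega)|$ holds;
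- $y$ and $\nabla y$ have the same traces on $\gamma\times I$ as $y^0+hx_3b^0$ and its gradient.

The set $y(\Omega)$ is then open (Lemma 5). A pair $(y,m)$ is admissible if in addition $m\in W^{1,2}(y(\Omega);\mathbb S^2)$. For constants $\alpha,\mu_0>0$, its energy is
$$E_h(y,m)=\int_\Omega \Big(W(\nabla_hy,m\circ y)+|\nabla_h^2y|^p\Big)dx+\frac\alpha h\int_{y(\Omega)}|\nabla m|^2d\xi+\frac{\mu_0}{2h}\int_{\mathbb R^3}|\nabla u_m|^2d\xi ,$$
where $\nabla u_m\in L^2$ solves $\operatorname{div}(-\mu_0\nabla u_m+\chi_{y(\Omega)}m)=0$ in $\mathbb R^3$.

The model of [DKPS] is the special case $p>3$, $q>3p/(p-3)$, $\gamma=\partial\omega$, $y^0=(x',0)$, $b^0=e_3$. Our $W$ is their $W+\Phi$. All references to [DKPS] are to its arXiv version.

### 1.2 Previous results

[DKPS] gives a compactness theorem and states a lower bound (Theorem 3.2). It gives recovery sequences only for "approximately injective" films (Theorem 3.4). It states Γ-convergence only under an additional uniform invertibility constraint, which forces the limit to be injective (Theorem 3.5). Neither class contains a film in which two interior points touch (§5.4).

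Later magnetoelastic dimension reductions treat nearly rigid regimes [Br, BK, TU] or linearized elasticity [Gi]. The second-gradient film energy without injectivity constraint goes back to [BJ]. The local stray-field limit for rigid films is due to [GJ], and to [Ca] for curved ones.

Pantz [Pa] proposed closures of embeddings as admissible classes for thin bodies. Olbermann and Runa [OR] proved necessary conditions for limits of injective plates. Benešová, Campbell, Hencl and Kružík [BCHK] found the Γ-limit under global injectivity for planar rods, by showing that the weak and strong closures of injective curves coincide. They ask whether the same holds for maps $\mathbb R^2\to\mathbb R^3$, and they ask for an explicit characterization of non-interpenetration. Reiter and von der Mosel [RvM] prove a strong $H^2$ approximation theorem for knotted curves. I know of no earlier Γ-limit from three to two dimensions under global injectivity that covers general self-contact.

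### 1.3 New results

For a $C^1$ immersion $y:\omega\to\mathbb R^3$, let $\nu=\partial_1y\times\partial_2y/|\partial_1y\times\partial_2y|$ and
$$D=\{(x,z)\in\omega\times\omega:\ x\ne z,\ y(x)=y(z)\}.$$

**Definition.** The immersion $y$ is *stackable* if there is a continuous map $\tau:D\to\mathbb S^2$ with the following properties.

- **(S1)** $\tau(x,z)\in\{\pm\nu(x)\}$ and $\tau(z,x)=-\tau(x,z)$.
- **(S2)** Each $(x,z)\in D$ has a neighbourhood in $\omega\times\omega$ in which $y(\tilde z)-y(\tilde x)=t\,\tau(x,z)$ implies $t\ge0$.
- **(S3)** If $(x,z),(z,w)\in D$ and $\tau(x,z)=\tau(z,w)$, then $\tau(x,w)=\tau(x,z)$.

Thus $\tau(x,z)$ points from the sheet through $x$ to the sheet through $z$. The conditions say that touching sheets are tangent, do not cross, and are linearly ordered.

Let $\mathcal A$ be the set of triples
$$(y,b,M)\in W^{2,p}(\omega;\mathbb R^3)\times W^{1,p}(\omega;\mathbb R^3)\times W^{1,2}(\omega;\mathbb S^2)$$
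such that, with $F=(\nabla'y|b)$ and $J=\det F$,
$$J>0\ \text{on }\bar\omega,\qquad y=y^0\ \text{and}\ F=(\nabla'y^0|b^0)\ \text{on }\bar\gamma,\qquad y\text{ is stackable}.$$
Let $g=(\nabla'y)^T\nabla'y$, and let $\nabla_yM=\nabla'M\,g^{-1}(\nabla'y)^T$ be the surface gradient of $M$. On $\mathcal A$ define
$$E(y,b,M)=\int_\omega \Big[W(F,M)+\big(|\nabla'^2y|^2+2|\nabla'b|^2\big)^{p/2}+\Big(\alpha|\nabla_yM|^2+\frac{(M\cdot\nu)^2}{2\mu_0}\Big)J\Big]dx',$$
and put $E=+\infty$ elsewhere. We write $(y_h,m_h)\to(y,b,M)$ if $(y_h,h^{-1}\partial_3y_h,m_h\circ y_h)\to(y,b,M)$ in $L^1(\Omega)$.

**Theorem 1.** *Under (1.1)–(1.2), $E_h$ Γ-converges to $E$ as $h\to0$. More precisely, the following hold, all pairs $(y_h,m_h)$ being admissible.*

*(i) Suppose $\sup_h E_h(y_h,m_h)<\infty$. If $\gamma=\emptyset$, suppose also that $\int_\Omega y_h$ is bounded. Then there is $(y,b,M)\in\mathcal A$ such that, along a subsequence,*
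$$y_h\rightharpoonup y\ \text{in }W^{2,p}(\Omega),\qquad\nabla_hy_h\rightharpoonup F\ \text{in }W^{1,p}(\Omega),\qquad m_h\circ y_h\rightharpoonup M\ \text{in }W^{1,\kappa}(\Omega).$$
*Here $\kappa=\kappa(p,q)>1$, and $\kappa=2$ if $p>3$.*

*(ii) If $(y_h,m_h)\to(y,b,M)$, then $\liminf E_h(y_h,m_h)\ge E(y,b,M)$.*

*(iii) For every $(y,b,M)\in\mathcal A$ there are $(y_h,m_h)$, defined for all small $h$, such that $E_h(y_h,m_h)\to E(y,b,M)$ and the convergences in (i) are strong, with $\kappa=2$.*

The range (1.1) is optimal for (i), see §5.3. Both magnetic terms of $E$ differ from those in [DKPS], and §5.4 shows that the lower bound stated there fails.

**Corollary 2.** *Let $\gamma\neq\emptyset$, $\mathcal A\ne\emptyset$ and $f\in L^1(\Omega;\mathbb R^3)$. Then $E-\int_\Omega f\cdot y$ attains its minimum, and the infima of $E_h-\int_\Omega f\cdot y$ converge to it. Almost minimizers converge, along subsequences, to minimizers.*

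Theorem 1 rests on the following geometric result.

**Theorem 3.** *Let $p>2$, and let $y\in W^{2,p}(\omega;\mathbb R^3)$ have $\operatorname{rank}\nabla'y=2$ on $\bar\omega$. The following are equivalent.*

*(a) $y$ is a locally uniform limit of continuous injective maps $\omega\to\mathbb R^3$.*

*(b) $y$ is stackable.*

*(c) For every compact $K\subset\omega$ there is $v\in C^\infty(\mathbb R^2;\mathbb R^3)$ such that $y+tv$ is injective on $K$ for all small $t>0$.*

*(d) For every compact $\Sigma\subset\bar\omega$, possibly empty, on which $y$ is injective, there are injective immersions $y_j$ of $\bar\omega$ with $y_j=y$ near $\Sigma$ and $y_j\to y$ strongly in $W^{2,p}(\omega)$.*

This answers the two questions of [BCHK] for immersed $W^{2,p}$ surfaces. It does not address general $W^{1,p}$ maps.

Ordering sheets is a familiar idea in paper folding [DO] and in lifting maps to embeddings (see [Go] and the work of Poénaru discussed there). Lee and Payne [LP] use it to perturb hypersurfaces with a small self-intersection set. In Theorem 3 the contact set is arbitrary.

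## 2. Proof of Theorem 3

The implication (d)⇒(a) is clear.

For $e\in\mathbb S^2$, let $\pi_e$ be the orthogonal projection onto $e^\perp$. Call $e$ *transverse at* $x$ if $e\cdot\nu(x)\ne0$. In that case the sheet near $x$ is a $C^1$ graph: $e\cdot y=f_x\circ\pi_e\circ y$ near $x$. For $e=\tau(x,z)$, condition (S2) says that $f_x\le f_z$ near $\pi_ey(x)$.

### 2.1 (a)⇒(b)

Let $y_k\to y$ be as in (a). We order the sheets by asking which one a given line hits first.

Let $e$ be transverse at $x$. Call a closed disc $B\subset\omega$ *good for* $(x,e)$ if $x$ is in its interior and $\pi_e\circ y$ is injective on $B$. For such a disc, the compact sets
$$X_k=\{w\in B:\ \pi_ey_k(w)=\pi_ey(x)\}$$
are nonempty for large $k$, by stability of the Brouwer degree. They shrink to $\{x\}$ by uniform convergence. Hence
$$\lambda_k(x,e):=\min_{w\in X_k}e\cdot y_k(w)\ \longrightarrow\ e\cdot y(x),$$
and any two good discs give the same $\lambda_k(x,e)$ for large $k$.

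Let $T$ be the set of triples $(x,z,e)$ such that $x\ne z$, $e$ is transverse at both points, and $\pi_ey(x)=\pi_ey(z)$. For such a triple, $\lambda_k(x,e)\ne\lambda_k(z,e)$ for large $k$, because $y_k$ is injective. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and set
$$\sigma(x,z,e)=\lim_{\mathcal U}\operatorname{sign}\big(\lambda_k(z,e)-\lambda_k(x,e)\big)\in\{\pm1\}.$$
Two properties follow from the definition.

- **(P1)** $\sigma(z,x,e)=-\sigma(x,z,e)$, and for fixed $e$ the relation $\sigma=1$ is transitive.
- **(P2)** If $y(z)-y(x)=te$ with $t\neq0$, then $\sigma(x,z,e)=\operatorname{sign}t$.

**Lemma 4.** *Let $(x,z,e)\in T$ and $y(x)=y(z)$. Then $\sigma(\tilde x,\tilde z,\tilde e)=-\sigma(x,z,-e)$ for all $(\tilde x,\tilde z,\tilde e)\in T$ near $(x,z,e)$.*

*Proof.* Exchanging $x$ and $z$ if necessary, assume $\sigma(x,z,-e)=1$. Choose coordinates with $y(x)=0$ and $e=e_3$. Since $y\in C^1$, there are disjoint closed discs $B_x,B_z$ centred at $x,z$ on each of which $\pi_{\tilde e}\circ y$ is injective for all $\tilde e$ near $e$.

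Choose $a>0$ and a continuous map $\zeta:Q=[-2a,2a]^2\to B_z$ with $\zeta(0)=z$ and $y(\zeta(s))=(s,f_z(s))$. Extend $f_z$ continuously from $Q$ to $\mathbb R^2$, and let $\Xi(\xi)=(\xi',\xi_3-f_z(\xi'))$. This is a homeomorphism of $\mathbb R^3$. Put $Z=(-a,a)^2\times\mathbb R$, and shrink $B_x$ so that $y(B_x)\subset Z$.

Take $(\tilde x,\tilde z,\tilde e)\in T$ so close to $(x,z,e)$ that:

- $B_x$ is good for $(\tilde x,\tilde e)$ and $B_z$ is good for $(\tilde z,\tilde e)$;
- the point $P_-=y(\tilde x)-\tilde e$ lies in $Z$ and satisfies $\Xi_3(P_-)<0$.

Let $P_+=e$, so that $\Xi_3(P_+)=1$.

Suppose $\sigma(\tilde x,\tilde z,\tilde e)=1$. Then there are arbitrarily large $k$ with both
$$\lambda_k(\tilde x,\tilde e)<\lambda_k(\tilde z,\tilde e)\qquad\text{and}\qquad\lambda_k(x,-e)<\lambda_k(z,-e).$$
For large such $k$, the ray from $P_-$ in direction $\tilde e$ meets $y_k(B_x)$ before it meets $y_k(B_z)$. So does the ray from $P_+$ in direction $-e$. Join the two first hitting points by a path in $y_k(B_x)\subset Z$. Since $Z$ is convex and $y_k$ is injective, we obtain a path $c:[0,1]\to Z$ from $P_-$ to $P_+$ that avoids $y_k(B_z)$.

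Consider
$$H(s,t)=\Xi(y_k(\zeta(s)))-\Xi(c(t)),\qquad(s,t)\in Q\times[0,1].$$
The first term converges uniformly to $(s,0)$. So for large $k$ and $i=1,2$ we have $\pm H_i>0$ on the face $s_i=\pm2a$. Also $H_3>0$ for $t=0$ and $H_3<0$ for $t=1$. By the Poincaré–Miranda theorem $H$ has a zero. Thus $c$ meets $y_k(B_z)$, a contradiction. ∎

By the lemma, at every triple in $T$ with $(x,z)\in D$, the function $\sigma$ is odd in $e$ and is constant on a neighbourhood in $T$.

Given $(x,z)\in D$, we can therefore choose $e$ transverse at both points with $\sigma(x,z,e)=1$. For any such $e$, local constancy and (P2) give $f_x\le f_z$ near $\pi_ey(x)$. Equality holds at that point, so the sheets are tangent and $\nu(z)=\pm\nu(x)$.

Define $\tau(x,z)$ as the unique $e\in\{\pm\nu(x)\}$ with $\sigma(x,z,e)=1$. We have just proved (S2). Local constancy of $\sigma$ gives continuity of $\tau$. Oddness and (P1) give (S1) and (S3).

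### 2.2 (b)⇒(c)

The set $D_K=D\cap(K\times K)$ is compact, because $y$ is locally injective. We first find $v$ with
$$(v(z)-v(x))\cdot\tau(x,z)>0\qquad\text{for all }(x,z)\in D_K.\tag{2.1}$$

For $\xi\in y(K)$ the fibre $K\cap y^{-1}(\xi)$ is finite. By (S1), its points have a common unit normal $e$ up to sign. By (S1) and (S3), we can label them $x_1,\dots,x_N$ so that $\tau(x_i,x_j)=e$ for $i<j$.

Choose disjoint open discs $B_i\ni x_i$ on which $y$ is injective, so small that $\tau\cdot e>0$ on $D\cap(B_i\times B_j)$ for $i<j$. Choose an open set $O_\xi\ni\xi$ with $K\cap y^{-1}(O_\xi)\subset\bigcup_i B_i$. Define $v_\xi=i\,e$ on $B_i$. Then $v_\xi$ satisfies (2.1) at all pairs in $D_K$ whose image lies in $O_\xi$.

Take a finite partition of unity $(\chi_l)$ on $y(K)$ subordinate to sets $O_{\xi_l}$, and put $v=\sum_l(\chi_l\circ y)\,v_{\xi_l}$. This field is continuous on $K$. It satisfies (2.1) because $\chi_l(y(x))=\chi_l(y(z))$ on $D_K$. Since $D_K$ is compact, (2.1) persists when $v$ is replaced by a uniformly close polynomial field.

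Suppose (c) fails for this $v$. Then there are $t_k\downarrow0$ and $x_k\ne z_k$ in $K$, with $x_k\to x$ and $z_k\to z$, such that
$$y(z_k)-y(x_k)=-t_k\big(v(z_k)-v(x_k)\big).\tag{2.2}$$
If $x=z$, the left side has length at least $c|z_k-x_k|$ and the right side at most $Ct_k|z_k-x_k|$, which is impossible. Hence $(x,z)\in D_K$.

Let $e=\tau(x,z)$. We have $f_z\ge f_x$ near $\pi_ey(x)$, and $\nabla f_x(\pi_ey(x))=0$. Since $|y(z_k)-y(x_k)|=O(t_k)$,
$$e\cdot\big(y(z_k)-y(x_k)\big)\ge f_x(\pi_ey(z_k))-f_x(\pi_ey(x_k))=o(t_k).$$
By (2.1) and (2.2), the left side is at most $-ct_k$ with $c>0$. This is a contradiction.

### 2.3 (c)⇒(d)

Use a bounded linear operator to extend all maps from $W^{2,p}(\omega)$ to $W^{2,p}(\mathbb R^2)$. Since $p>2$, this space is an algebra, and its norm controls the uniform $C^1$ norm.

**Step 1: $\Sigma=\emptyset$.** We remove contact at the edge by shrinking the domain, a device used for bulk bodies in [KV].

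Cover $\partial\omega$ by finitely many rectangles, in each of which $\omega$ lies above a Lipschitz graph with respect to a direction $n_l$. Take smooth $\theta_l\ge0$ compactly supported in these rectangles, with $\sum_l\theta_l>0$ on $\partial\omega$. Let $\psi_\varepsilon$ be the composition of the maps $x\mapsto x+\varepsilon\theta_l(x)n_l$.

For small $\varepsilon>0$, $\psi_\varepsilon$ is a diffeomorphism of $\mathbb R^2$ with $\psi_\varepsilon(\bar\omega)\subset\omega$. Moreover $\psi_\varepsilon\to\mathrm{id}$ in $C^2$, so $y\circ\psi_\varepsilon\to y$ in $W^{2,p}$.

Apply (c) to $K=\psi_\varepsilon(\bar\omega)$, obtaining $v_\varepsilon$. For sufficiently small $t_\varepsilon>0$, the maps $(y+t_\varepsilon v_\varepsilon)\circ\psi_\varepsilon$ are injective on $\bar\omega$ and converge to $y$ in $W^{2,p}(\omega)$. By $C^1$ convergence they are immersions for small $\varepsilon$.

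**Step 2: general $\Sigma$.** Let $y_j\to y$ be the embeddings from Step 1. We restore the values near $\Sigma$ by diffeomorphisms of $\mathbb R^3$. Throughout, $j$ is large.

We use the following consequence of the chain rule. If $\phi:U\to\phi(U)\subset\mathbb R^2$ is a bi-Lipschitz $C^1$ diffeomorphism with $\nabla^2\phi\in L^p$, then so is its inverse, and
$$\|w\circ\phi\|_{W^{2,p}(U)}\le C\|w\|_{W^{2,p}(\mathbb R^2)}.\tag{2.3}$$
All bounds depend only on the bi-Lipschitz constant and on $\|\nabla^2\phi\|_p$.

Fix $a\in\Sigma$. Choose $e_a$ transverse at *every* point of the finite set $\bar\omega\cap y^{-1}(y(a))$, and write $\pi_a=\pi_{e_a}$. On a small open disc $B_a$ about $a$, the maps $\pi_a\circ y_j$ are uniformly bi-Lipschitz. Choose an open ball $O_a$ about $y(a)$ so small that, with $C_a=\bar\omega\cap y^{-1}(\bar O_a)$,

1. $\pi_a(O_a)\subset\pi_ay_j(B_a)$ for all large $j$;
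2. $e_a$ is transverse at every point of $C_a$;
3. $\Sigma\cap C_a\subset B_a$.

The third condition uses the injectivity of $y$ on $\Sigma$.

Select finitely many points $a$ and functions $\chi_a\in C_c^\infty(O_a)$ with $\sum_a\chi_a=1$ near $y(\Sigma)$. Take $\rho_a\in C_c^\infty(\pi_a(O_a))$ equal to $1$ on $\pi_a(\operatorname{supp}\chi_a)$. Define
$$w_{a,j}=\rho_a\cdot(y-y_j)\circ(\pi_a\circ y_j|_{B_a})^{-1},\qquad\Psi_j(\xi)=\xi+\sum_a\chi_a(\xi)\,w_{a,j}(\pi_a\xi).$$
By (2.3), $w_{a,j}\to0$ in $W^{2,p}(e_a^\perp)$. Hence $\nabla\Psi_j\to\mathrm{Id}$ uniformly, and $\tilde y_j=\Psi_j\circ y_j$ is an injective immersion of $\bar\omega$.

The functions $\chi_a\circ y_j$ are bounded in $W^{2,p}$ on bounded sets and vanish on $\bar\omega\setminus C_a$. By condition 2, $C_a$ is covered by finitely many fixed discs on which $\pi_a\circ y_j$ is uniformly bi-Lipschitz. Applying (2.3) on these discs gives $\tilde y_j-y_j\to0$ in $W^{2,p}(\omega)$.

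Finally, by condition 3 the compact sets $C_a\setminus B_a$ miss $\Sigma$. So for $x$ in a fixed neighbourhood of $\Sigma$ in $\bar\omega$, we have $\sum_a\chi_a(y_j(x))=1$, and $\chi_a(y_j(x))\ne0$ implies $x\in B_a$. For such $x$,
$$\tilde y_j(x)=y_j(x)+(y-y_j)(x)=y(x).$$
This proves (d) and completes the proof of Theorem 3. ∎

## 3. Compactness and lower bound

### 3.1 Admissible deformations

For $p\le3$, admissible deformations need not be $C^1$, and we rely on integrability instead. Fix a finite $r>6$ with $W^{1,p}(\Omega)\subset L^r(\Omega)$ and
$$\frac1s:=\frac3r+\frac1q<\frac12 .$$
For $p\ge3$ any large $r$ works, since $q>2$. For $p<3$ take $r=3p/(3-p)$. Then (1.1) gives $1/s\le(4-p)/(2p)<1/2$.

Put $\Lambda(A)=(1+|A|^3)(1+1/\det A)$. For matrix fields $A$ on $\Omega$ with positive determinant, Hölder's inequality gives
$$\|\Lambda(A)\|_{L^s}\le C\big(1+\|A\|_{W^{1,p}}^3\big)\big(1+\|1/\det A\|_{L^q}\big).\tag{3.1}$$

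We use two classical theorems.

- [MM] A continuous map $y\in W^{1,r}(\Omega;\mathbb R^3)$ with $r>3$ satisfies the area formula $\int_\Omega(\varphi\circ y)|\det\nabla y|\,dx=\int\varphi(\xi)\,\#y^{-1}(\xi)\,d\xi$ for Borel $\varphi\ge0$.
- [VM] A nonconstant continuous map $y\in W^{1,3}_{\rm loc}(\Omega;\mathbb R^3)$ with $|\nabla y|^3\le K\det\nabla y$ a.e., where $K\in L^s_{\rm loc}$, $K\ge1$ and $s>2$, is open.

**Lemma 5.** *An admissible $y$ is a homeomorphism of $\Omega$ onto the open set $y(\Omega)=y(\bar\Omega)\setminus y(\partial\Omega)$. If $m\in W^{1,2}(y(\Omega);\mathbb S^2)$, then $m\circ y\in W^{1,1}(\Omega)$ and $\nabla(m\circ y)=(\nabla m\circ y)\nabla y$.*

*Proof.* By (3.1) and [VM], $y$ is open. By the area formula and the Ciarlet–Nečas condition, almost every point has at most one preimage. If two points had the same image, the images of disjoint neighbourhoods of them would share a nonempty open set. So $y$ is injective. Openness, injectivity and continuity on $\bar\Omega$ give $y(\Omega)\cap y(\partial\Omega)=\emptyset$.

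Since $\det\nabla y>0$ a.e., preimages of null sets are null. The chain rule holds locally for mollifications $m_\varepsilon$ of $m$. For $U\Subset\Omega$,
$$\int_U|(\nabla m_\varepsilon-\nabla m)\circ y|\,|\nabla y|\le\|\nabla m_\varepsilon-\nabla m\|_{L^2(y(U))}\,\big\||\nabla y|(\det\nabla y)^{-1/2}\big\|_{L^2(\Omega)}\to0 .$$
The last factor is finite by (3.1). This proves the chain rule. The same estimate shows that $(\nabla m\circ y)\nabla y\in L^1(\Omega)$. ∎

### 3.2 Proof of Theorem 1(i)

Write $F_h=\nabla_hy_h$, $J_h=\det F_h$ and $M_h=m_h\circ y_h$. We pass to subsequences without relabelling.

**Deformations.** The energy bound and Poincaré's inequality give
$$\|y_h\|_{W^{2,p}}+\|F_h\|_{W^{1,p}}+\|J_h^{-1}\|_{L^q}\le C,\qquad\|\partial_3y_h\|_{L^p}+\|\partial_3F_h\|_{L^p}\le Ch.$$
Hence $y_h\to y$ weakly in $W^{2,p}$ and uniformly, and $F_h\to F=(\nabla'y|b)$ weakly in $W^{1,p}$ and a.e. The limits do not depend on $x_3$. The boundary conditions pass to the limit by continuity of traces, and they hold on $\bar\gamma$ because $y$ and $F$ are continuous on $\bar\omega$.

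By Fatou's lemma, $\int_\omega J^{-q}<\infty$. We now apply the argument of Healey and Krömer [HK] in two dimensions. We have $0\le J\in C^{0,1-2/p}(\bar\omega)$. If $J(a)=0$ for some $a\in\bar\omega$, then (1.1) gives, near $a$,
$$J^{-q}\ge c|x'-a|^{-q(1-2/p)}\ge c|x'-a|^{-2}.$$
This is not integrable on a cone with vertex $a$. So $J>0$ on $\bar\omega$.

By Lemma 5, the maps $y_h(\cdot,0)$ are continuous and injective on $\omega$. They converge uniformly to $y$. By Theorem 3, $y$ is stackable.

By (3.1), $\Lambda(F_h)$ is bounded in $L^s$, and $s>2$. Vitali's theorem therefore gives
$$\varphi(F_h)\to\varphi(F)\ \text{in }L^2(\Omega)\quad\text{for every continuous }\varphi\text{ on }GL^+(3)\text{ with }|\varphi|\le C\Lambda.\tag{3.2}$$

**Magnetizations.** Put $G_h=J_h^{1/2}\,\nabla m_h\circ y_h$. Then
$$\|G_h\|^2_{L^2(\Omega)}=\frac1h\int_{y_h(\Omega)}|\nabla m_h|^2\le C,\qquad\nabla_hM_h=G_h\,J_h^{-1/2}F_h .\tag{3.3}$$
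So $\nabla_hM_h$ is bounded in $L^\kappa$, where $1/\kappa=1/2+1/s<1$. If $p>3$, then $F_h\to F$ uniformly and we may take $\kappa=2$.

Thus $M_h\to M$ weakly in $W^{1,\kappa}$ and a.e., with $|M|=1$ and $\partial_3M=0$. Let $G_h\rightharpoonup G$ in $L^2$. By (3.2) and (3.3),
$$\nabla'M=J^{-1/2}\,G\,\nabla'y.\tag{3.4}$$
In particular $M\in W^{1,2}(\omega;\mathbb S^2)$, so $(y,b,M)\in\mathcal A$. ∎

### 3.3 The stray field

The next lemma shows in particular that touching sheets have no magnetostatic interaction in the limit.

**Lemma 6.** *If $E_h(y_h,m_h)$ is bounded and $(y_h,m_h)\to(y,b,M)$, then*
$$\frac{\mu_0}{2h}\int_{\mathbb R^3}|\nabla u_{m_h}|^2\,d\xi\ \longrightarrow\ \frac1{2\mu_0}\int_\omega(M\cdot\nu)^2J\,dx' .$$

*Proof.* Arguing along subsequences, we may use all the convergences of §3.2.

For $V:\Omega\to\mathbb R^3$, let $T_hV=h^{-1/2}V\circ y_h^{-1}$ on $y_h(\Omega)$, and $T_hV=0$ elsewhere. Since $y_h$ is injective,
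$$\|T_hV\|_{L^2(\mathbb R^3)}=\|J_h^{1/2}V\|_{L^2(\Omega)}.\tag{3.5}$$
Let $P$ be the orthogonal projection of $L^2(\mathbb R^3;\mathbb R^3)$ onto gradient fields. The stray-field energy equals $\frac1{2\mu_0}\|PT_hM_h\|_2^2$. By Plancherel's theorem,
$$\|Pf\|_2=\sup_{\|\nabla\varphi\|_2\le1}\int f\cdot\nabla\varphi,\qquad\|f-Pf\|_2=\sup_{\|\nabla\psi\|_2\le1}\int f\cdot\operatorname{curl}\psi,$$
where $\varphi$ and $\psi$ are smooth and compactly supported.

Fix $a\in C_c^\infty(\omega;\mathbb R^3)$ and define the tangential and normal fields
$$U_h=J_h^{-1}(a_1\partial_1y_h+a_2\partial_2y_h),\qquad V_h=J_h^{-1}a_3\,\partial_1y_h\times\partial_2y_h.$$
Define $U,V$ in the same way from $y$ and $J$. We have the identity
$$(\operatorname{curl}\psi)(y_h)\cdot(\partial_1y_h\times\partial_2y_h)=\partial_1\big(\psi(y_h)\cdot\partial_2y_h\big)-\partial_2\big(\psi(y_h)\cdot\partial_1y_h\big).$$
Changing variables and integrating by parts in $x_1$ and $x_2$ gives
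$$\int T_hU_h\cdot\nabla\varphi=-h^{1/2}\int_\Omega(\partial_1a_1+\partial_2a_2)\,\varphi(y_h),$$
$$\int T_hV_h\cdot\operatorname{curl}\psi=h^{1/2}\int_\Omega\psi(y_h)\cdot(\partial_2a_3\,\partial_1y_h-\partial_1a_3\,\partial_2y_h).$$
By (3.1) and the inequalities of Hölder and Sobolev,
$$\int_\Omega(1+|F_h|)|\varphi(y_h)|\le\big\|(1+|F_h|)J_h^{-1/6}\big\|_{L^{6/5}}\;h^{-1/6}\|\varphi\|_{L^6(\mathbb R^3)}\le Ch^{-1/6}\|\nabla\varphi\|_2 .$$
The same bound holds for $\psi$. Therefore
$$\|PT_hU_h\|_2+\|(1-P)T_hV_h\|_2\le C(a)\,h^{1/3}.\tag{3.6}$$

Let $N=(M\cdot\nu)\nu$ and $\varepsilon>0$. Since $M-N$ is tangential, we can choose $a$ so that
$$\|J^{1/2}(M-N-U)\|_2+\|J^{1/2}(N-V)\|_2<\varepsilon.$$
Write
$$PT_hM_h-T_hN=PT_h(M_h-U_h-V_h)+PT_hU_h-(1-P)T_hV_h+T_h(V_h-N).$$
By (3.2), $J_h^{1/2}(M_h,U_h,V_h,N)\to J^{1/2}(M,U,V,N)$ in $L^2$. Together with (3.5) and (3.6), this gives $\limsup\|PT_hM_h-T_hN\|_2\le2\varepsilon$. Since $\varepsilon$ is arbitrary and $\|T_hN\|_2^2\to\int_\omega(M\cdot\nu)^2J$, the lemma follows. ∎

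### 3.4 Proof of Theorem 1(ii)

We may assume that the lower limit is a finite limit, so §3.2 applies. The term containing $W$ is handled by Fatou's lemma. For the second gradient, use weak lower semicontinuity and
$$|\nabla_h^2y_h|^2\ge|\nabla'^2y_h|^2+2|\nabla'(h^{-1}\partial_3y_h)|^2.$$

For the exchange term, let $\Pi=\nabla'y\,g^{-1}(\nabla'y)^T$ be the orthogonal projection onto the tangent plane. By (3.4), $G\Pi=J^{1/2}\nabla_yM$. Hence
$$\liminf\|G_h\|_2^2\ge\|G\|_2^2\ge\|G\Pi\|_2^2=\int_\omega|\nabla_yM|^2J\,dx'.$$
Lemma 6 gives the remaining term. ∎

## 4. Recovery sequences

We prove Theorem 1(iii) by first separating the sheets and then thickening them by much less than the gap. Let $(y,b,M)\in\mathcal A$.

**Step 1: approximation of the film.** Theorem 3(d), with $\Sigma=\bar\gamma$, gives embeddings $y_j\to y$ in $W^{2,p}$ that equal $y$ near $\bar\gamma$.

There are also $b_j\in W^{2,p}$ with $b_j=b^0$ near $\bar\gamma$ and $b_j\to b$ in $W^{1,p}$. To construct them, extend $b-b^0$ to a map in $W^{1,p}(\mathbb R^2)$. It is continuous and vanishes on $\bar\gamma$. Apply $t\mapsto\operatorname{sign}(t)(|t|-1/j)_+$ to each component, mollify at a sufficiently small scale, and add $b^0$.

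The matrices $F^j=(\nabla'y_j|b_j)$ converge uniformly to $F$. So $J^j=\det F^j\ge c>0$ for large $j$.

Set $\eta=(\nabla_yM)b\in L^2(\omega)$. Then $\eta\cdot M=0$ and
$$(\nabla'M|\eta)F^{-1}=\nabla_yM.\tag{4.1}$$
Choose $\eta_j\in C_c^\infty(\omega;\mathbb R^3)$ with $\eta_j\to\eta$ in $L^2$. Then $\hat\eta_j:=\eta_j-(\eta_j\cdot M)M$ also converges to $\eta$ in $L^2$.

**Step 2: thickening.** Fix $j$. After extension, $(x',t)\mapsto y_j(x')+tb_j(x')$ is a $C^1$ map on $\mathbb R^3$. It is injective on the compact set $\bar\omega\times\{0\}$ and has positive Jacobian there. Hence it is a diffeomorphism on a neighbourhood of that set. For small $h$, the map
$$y_{j,h}=y_j+hx_3b_j$$
is therefore an orientation-preserving $C^1$ embedding of $\bar\Omega$. It satisfies the boundary conditions, so it is admissible. Put
$$M_{j,h}=\frac{M+hx_3\eta_j}{|M+hx_3\eta_j|},\qquad m_{j,h}=M_{j,h}\circ y_{j,h}^{-1}.$$
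As $h\to0$:

- $y_{j,h}\to y_j$ in $W^{2,p}$;
- $\nabla_hy_{j,h}\to F^j$ uniformly and in $W^{1,p}$;
- $|\nabla_h^2y_{j,h}|^2=|\nabla'^2y_j+hx_3\nabla'^2b_j|^2+2|\nabla'b_j|^2$;
- $M_{j,h}\to M$ uniformly, and $\nabla_hM_{j,h}\to(\nabla'M|\hat\eta_j)$ in $L^2$.

By (3.3), the exchange energy converges to
$$\alpha\int_\omega\big|(\nabla'M|\hat\eta_j)(F^j)^{-1}\big|^2J^j\,dx'.$$
The stray-field energy is bounded by (3.5), so Lemma 6 applies. All terms other than the exchange energy thus converge to the corresponding terms of $E(y_j,b_j,M)$.

**Step 3: diagonal sequence.** By Step 2, $L_j=\lim_{h\to0}E_h(y_{j,h},m_{j,h})$ exists. By Step 1 and (4.1), $L_j\to E(y,b,M)$.

Choose $h_j\downarrow0$ so that the following hold for $h\le h_j$: the pair $(y_{j,h},m_{j,h})$ is admissible, its energy is within $1/j$ of $L_j$, and $(y_{j,h},\nabla_hy_{j,h},M_{j,h})$ is within $1/j$ of $(y_j,F^j,M)$ in $W^{2,p}\times W^{1,p}\times W^{1,2}$. Using the index $j$ for $h_{j+1}<h\le h_j$ gives the recovery sequence. Theorem 1 is proved. ∎

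*Proof of Corollary 2.* For admissible pairs,
$$\Big|\int_\Omega f\cdot y\Big|\le C\|y\|_{W^{2,p}}\le C\big(1+E_h(y,m)^{1/p}\big).$$
By (iii) the infima are bounded above, so almost minimizers have bounded energy. The load is continuous under the convergence in (i). The claim now follows from (i)–(iii). ∎

## 5. Examples and comparison with [DKPS]

### 5.1 Clamped films with arbitrary contact sets

Let $\omega$ be the unit disc, clamped as in [DKPS]. Let $u\in C_c^\infty(\omega)$ be radial and nonincreasing in $|x|$, with $u=1-|x|$ for $\frac14\le|x|\le\frac34$. Let $B$ be the open disc of radius $\frac18$ about $(\frac12,0)$. Given any compact $S\subset B$, choose $\theta\in C_c^\infty(B;[0,1])$ with $\{\theta=1\}=S$. Put
$$y_t(x)=\big((1-2t\theta(x))x_1,\ x_2,\ u(x)\big),\qquad0\le t\le1.$$
The functions $(x_2,u)$ are coordinates on $B$. So each $y_t$ is an immersion, and it is injective on $B$ and on $\omega\setminus B$.

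For $x\in B$ and $z\notin B$, we have $y_t(x)=y_t(z)$ exactly when $z=(-x_1,x_2)$ and $t\theta(x)=1$. Thus $y_t$ is injective for $t<1$, and $y_1$ is stackable by Theorem 3. It touches itself exactly along $S$ and its mirror image. Theorem 1 gives a recovery sequence for $(y_1,\nu,M)$ for every $M\in W^{1,2}(\omega;\mathbb S^2)$. The set $S$ may be a disc or a Cantor set of positive measure.

### 5.2 Absence of crossings is not enough

This is a version of Siekłucki's example [Si]. On an annulus with polar coordinates $(\varrho,\vartheta)$, let $y=(\cos3\vartheta,\sin3\vartheta,\varrho)$. Let $R$ be the rotation by $2\pi/3$.

The set $D$ has two components, $\{(x,Rx)\}$ and $\{(x,R^2x)\}$. The only continuous maps satisfying (S1) are $\tau=\nu$ on one component and $\tau=-\nu$ on the other. Both satisfy (S2). Both violate (S3) at $x,Rx,R^2x$. So $y$ has no crossing, yet it is not a limit of injective deformations.

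### 5.3 The exponents are optimal for Theorem 1(i)

Suppose $p>1$ and $q>0$ violate (1.1). Then there is $\beta>0$ with $1-2/p<\beta<2/q$. Take $0\in\omega$, $\gamma=\emptyset$, $W=|F|^p+(\det F)^{-q}$, and
$$y_h=(x_1|x'|^\beta,\ x_2,\ hx_3),\qquad m_h=e_1.$$
These maps are homeomorphisms, with $J_h\ge|x'|^\beta$ and $|\nabla_h^2y_h|\le C|x'|^{\beta-1}$. Their energies are bounded, but the limit is not an immersion at $0$.

### 5.4 Comparison with [DKPS]

**Self-contact.** Definition 3.3 of [DKPS] requires maps $y_h=y+hx_3b+f_h(x')$ with $f_h=o(h^2)$ to be non-interpenetrating. Suppose $y(x)=y(z)=\xi$ for distinct $x,z\in\omega$. The maps
$$(w,t)\mapsto h^{-1}\big(y_h(x+hw,t)-\xi\big)$$
converge uniformly on $\{|(w,t)|\le\frac14\}$ to the invertible linear map $F(x)$. The same holds at $z$. By stability of the degree, $y_h$ covers a ball of radius $ch$ about $\xi$ twice, so it is not admissible. That class therefore excludes all interior self-contact, including the films of §5.1.

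**Stray field.** Let $\omega$ be the unit disc, $y_h=(x',hx_3)$ and $m_h=e_1$. By Lemma 6, or already by [GJ], $E_h(y_h,m_h)\to\pi W(\mathrm{Id},e_1)$.

The limit system in Lemma 3.1 of [DKPS] reduces here to $\mu_0\Delta'\mathscr U=\partial_1\chi_\omega$ in $\mathbb R^2$. Its finite-energy solution is $x_1/(2\mu_0)$ in $\omega$ and $x_1/(2\mu_0|x'|^2)$ outside. The functional of [DKPS] then takes the value $\pi W(\mathrm{Id},e_1)+\pi/4$, so it is not a lower bound. The cause is that the test functions $\phi(hx_3)\psi(x')$ used there do not vanish on the faces of the slab, through which magnetic flux escapes.

**Exchange energy.** [DKPS] sets the rescaled transverse derivative $\eta$ of the magnetization to zero. By §3.4 and (4.1), the minimizing value is $\eta=(\nabla_yM)b$, which need not vanish when $b$ is not normal to the film. For $y=(x',0)$ and $b=e_3+\beta(x')e_1$, the choice $\eta=0$ gives the density $\alpha(|\nabla'M|^2+\beta^2|\partial_1M|^2)$. The density in the Γ-limit is $\alpha|\nabla'M|^2$.

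## References

- [BCHK] B. Benešová, D. Campbell, S. Hencl, M. Kružík, *Non-interpenetration of rods derived by Γ-limits*, arXiv:2402.05601.
- [BJ] K. Bhattacharya, R. D. James, *A theory of thin films of martensitic materials with applications to microactuators*, J. Mech. Phys. Solids 47 (1999).
- [BK] M. Bresciani, M. Kružík, *A reduced model for plates arising as low energy Γ-limit in nonlinear magnetoelasticity*, arXiv:2109.04864.
- [Br] M. Bresciani, *Linearized von Kármán theory for incompressible magnetoelastic plates*, arXiv:2007.14122.
- [Ca] G. Carbou, *Thin layers in micromagnetism*, Math. Models Methods Appl. Sci. 11 (2001).
- [DKPS] E. Davoli, M. Kružík, P. Piovano, U. Stefanelli, *Magnetoelastic thin films at large strains*, Contin. Mech. Thermodyn. 33 (2021), 327–341; arXiv:2003.05178.
- [DO] E. Demaine, J. O'Rourke, *Geometric Folding Algorithms*, Cambridge University Press, 2007.
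- [Gi] T. H. Giang, *Derivation of a linearly elastic elliptic membrane shell theory in the framework of magnetoelasticity*, arXiv:2608.30445.
- [GJ] G. Gioia, R. D. James, *Micromagnetics of very thin films*, Proc. R. Soc. Lond. A 453 (1997).
- [Go] A. Gorelov, *Lifting maps between graphs to embeddings*, arXiv:2404.12287.
- [HK] T. Healey, S. Krömer, *Injective weak solutions in second-gradient nonlinear elasticity*, ESAIM Control Optim. Calc. Var. 15 (2009).
- [KV] S. Krömer, J. Valdman, *Global injectivity in second-gradient nonlinear elasticity and its approximation with penalty terms*, arXiv:1811.12049.
- [LP] T.-K. Lee, A. Payne, *An intersection principle for mean curvature flow*, arXiv:2505.11600.
- [MM] M. Marcus, V. Mizel, *Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems*, Bull. Amer. Math. Soc. 79 (1973).
- [OR] H. Olbermann, E. Runa, *Interpenetration of matter in plate theories obtained as Γ-limits*, arXiv:1310.2865.
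- [Pa] O. Pantz, *The modeling of deformable bodies with frictionless (self-)contacts*, Arch. Ration. Mech. Anal. 188 (2008).
- [RvM] P. Reiter, H. von der Mosel, *Elastic knots: compactness, contact, and variational structure*, arXiv:2610.26823.
- [Si] K. Siekłucki, *Realization of mappings*, Fund. Math. 65 (1969).
- [TU] E. Tasso, T. Unterberger, *Effective theories for incompressible magnetoelastic shallow shells*, arXiv:2508.13916.
- [VM] E. Villamor, J. Manfredi, *An extension of Reshetnyak's theorem*, Indiana Univ. Math. J. 47 (1998).
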